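\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HOL}{\mathsf{HOL}}
\newcommand{\HOLx}{\mathsf{HOL}^{\mathrm{x}}}
\newcommand{\Eff}{\mathsf{EffHOL}}
\newcommand{\Effm}{\mathsf{EffHOL}^{-}}
\newcommand{\Effo}{\mathsf{EffHOL}^{\mathrm{or}}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\St}{\bigstar}
\newcommand{\pr}{\rightarrowtail}
\newcommand{\tra}[2]{\llbracket #2\rrbracket^{\mathrm{#1}}}
\newcommand{\den}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\after}[2]{\langle #1\leftarrow #2\rangle\,}
\newcommand{\letin}[3]{\mathsf{let}\ #1\leftarrow #2\ \mathsf{in}\ #3}
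\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathbf{I}}
\newcommand{\cK}{\mathbf{K}}
\newcommand{\cS}{\mathbf{S}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Sep}{\mathcal{S}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\tQ}{\mathsf{Q}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\bx}[1]{\lceil #1\rceil}

\begin{document}

\title{Universal Effectful Realizability\\ in Higher-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{plain}
\pagestyle{plain}

\begin{abstract}
Syntactic realizability translates a proposition into a specification of the programs that realize it. Cohen, Grunfeld, Kirst and Miquey gave such a translation from intensional higher-order logic into $\Eff$, a program logic parameterized by a monad, and proved it sound: every theorem has a realizer. We turn this implication into an equivalence, for extensional higher-order logic with individuals, and show that a single effect suffices. We define one pure instance of $\Eff$, whose effect is an oracle call. Syntactically, it is sound and complete for every theory. Semantically, for every $\Set$-based tripos it has a term model in which a sentence is realized by a closed System $F_\omega$ program if and only if it is true in the associated topos. The tripos itself is recovered, up to isomorphism, from closed programs exactly when it is countably generated. Every tripos is recovered once instructions are added, and we determine how many are needed.
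\end{abstract}

\section{Introduction}

Since Kleene~\cite{Kleene45}, realizability has explained the truth of a proposition by a program that witnesses it. The explanation comes in two forms. The semantic form builds a tripos, and from it a topos~\cite{HJP80,vanOosten08}. The syntactic form, as in Kreisel's modified realizability~\cite{Kreisel59}, translates propositions into statements about typed programs. In both forms, giving the programs more computational power can validate more principles, a standard example being the use of control operators for classical logic~\cite{Krivine09}.

Cohen, Grunfeld, Kirst and Miquey~\cite{CGKM25} made the syntactic form generic in the effect. Their logic $\Eff$ reasons about polymorphic monadic programs, and their main theorem states that each theorem of intuitionistic higher-order logic ($\HOL$) has a provable realizer in $\Eff$. They also associate a tripos with each pure instance, that is, with each implementation of the monad in the effect-free fragment.

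This leaves open how far the method reaches. The source logic has neither extensionality nor individuals, so it is weaker than the logic of a topos. Soundness gives only a lower bound on what an instance realizes. Moreover, the triposes constructed in~\cite{CGKM25} have at most two closed truth values (Remark~\ref{rem:two}), which excludes forcing. On the semantic side, all $\Set$-based triposes are known to arise from implicative algebras~\cite{Miquel20b} and from evidenced frames~\cite{CMT21}. In these representations, however, the realizers are abstract objects manufactured from the given tripos, and they belong to no fixed programming language.

We show that one programming language and one effect are enough. We construct a pure instance $\Effo$, with an oracle as its only parameter, and prove the following (Theorem~\ref{thm:main}).
\begin{quote}
\emph{For every $\Set$-based tripos $\tP$ and every object of individuals in its topos $\Set[\tP]$, there is a term model of $\Effo$ such that a sentence of extensional higher-order logic holds in $\Set[\tP]$ if and only if it is realized by a closed, well-typed $F_\omega$ program.}
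\end{quote}
Conversely, every term model realizes exactly the theory of such a topos. No cardinality assumption is made on $\tP$.

\paragraph*{Outline and Main Contributions}
\begin{itemize}[leftmargin=*]
\item Sec.~\ref{sec:overview} explains the ideas behind the construction.
\item Sec.~\ref{sec:hol} fixes the extensional logic $\HOLx$.
\item Sec.~\ref{sec:eff} recalls $\Eff$ and defines the instance $\Effo$.
\item Sec.~\ref{sec:trans} extends the soundness theorem of~\cite{CGKM25} to $\HOLx$ and proves its converse, for arbitrary theories.
\item Sec.~\ref{sec:models} shows that closed realizability in a term model coincides with truth in an induced topos.
\item Sec.~\ref{sec:univ} proves that every $\Set$-based tripos is induced in this way, finds the number of instructions required, and derives the main theorem.
\item Sec.~\ref{sec:app} treats Kleene realizability and forcing, Sec.~\ref{sec:related} discusses related work, and Sec.~\ref{sec:conc} concludes.
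\end{itemize}
Three routine proofs are given in the appendix. Our metatheory is classical set theory with choice.

\section{Overview of the Construction}\label{sec:overview}

\subsection{Extensionality}
We leave the translation of~\cite{CGKM25} unchanged and precompose it with Gandy's relativization to hereditarily extensional predicates~\cite{Gandy56}. The benefit is that the truth of a relativized sentence no longer depends on how predicates are represented. In particular, it is unaffected by the type that the translation attaches to each predicate.

\subsection{One effect}
A computation of $\Effo$ either returns or sends a query to an oracle and continues with the answer. To represent a tripos, we present it by an implicative algebra $A$, and give the $\lambda$-calculus an inert constant for each element of $A$. Every term then has a value in $A$. The oracle accepts a query when its value proves that a suitable answer exists.

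The main obstacle is that specifications of $\Eff$ cannot distinguish $\beta$-convertible programs, whereas the value of a term in $A$ can strictly increase under reduction. We therefore bound the values of whole conversion classes, and put inert constants in head position wherever a bound has to survive reduction.

\subsection{Instructions from kinds}
After type erasure, closed programs are generated by finitely many combinators, and we show that finitely many generators do not reach every tripos (Theorem~\ref{thm:count}). Typed programs have a further resource. There are infinitely many kinds, and each program mentions only finitely many of them. Our models pass types as data and let quantification over the $n$-th kind denote the $n$-th instruction. This gives closed programs countably many instructions. That is enough to capture any theory, because there are only countably many sentences.

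\section{Extensional Higher-Order Logic}\label{sec:hol}

The logic $\HOL$ of~\cite{CGKM25} has the following sorts, terms and propositions:
\begin{align*}
s &::= \St \mid s\pr\St\\
t &::= u \mid \{u:s\mid\psi\} \mid \{\psi\}\\
\psi &::= \overline{t} \mid t\in t \mid \psi\sqsupset\psi \mid \forall_{u:s}.\psi
\end{align*}
Its rules are those of intuitionistic natural deduction, together with rules making $t\in\{u:s\mid\psi\}$ interderivable with $\psi[u:=t]$, and $\overline{\{\psi\}}$ with $\psi$. The connectives $\bot,\wedge,\leftrightarrow,\exists$ have their usual impredicative definitions, and $t=t'$ is Leibniz equality. We write $u\doteq v$ for $\overline u\leftrightarrow\overline v$ at sort $\St$, and for $\forall_{w:s}.(w\in u\leftrightarrow w\in v)$ at sort $s\pr\St$.

\begin{definition}
$\HOLx$ is $\HOL$ with an additional base sort $\iota$ of individuals, and with the axiom $\forall_{u,v:s}.(u\doteq v\sqsupset u=v)$ for every sort $s\neq\iota$. A \emph{theory} is a set of $\HOLx$ sentences.
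\end{definition}

A topos $\mathcal E$ with an object $N$ interprets $\HOLx$ as usual: $\iota$ is $N$, $\St$ is $\Omega$, and $s\pr\St$ is a power object. We write $\mathrm{Th}(\mathcal E,N)$ for the set of true sentences.

We now translate $\HOLx$ into $\HOL$. Let $\St^\circ=\St$, $\iota^\circ=\St\pr\St$ and $(s\pr\St)^\circ=s^\circ\pr\St$. Fix a variable $u_\iota:\iota^\circ\pr\St$, which selects the predicates that stand for individuals. Define relations on the sorts $s^\circ$ by
\begin{align*}
u\approx_\St v &\triangleq u\doteq v,\\
u\approx_\iota v &\triangleq \exists_{w}.(w\in u_\iota\wedge w\doteq u\wedge w\doteq v),\\
u\approx_{s\pr\St} v &\triangleq \forall_{w,w'}.\,w\approx_s w'\sqsupset(w\in u\leftrightarrow w'\in v).
\end{align*}
The \emph{relativization} $(-)^\circ$ replaces each sort $s$ by $s^\circ$ and commutes with all constructors, except that
\[(\forall_{u:s}.\psi)^\circ\triangleq\forall_{u:s^\circ}.(u\approx_s u\sqsupset\psi^\circ).\]

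\begin{lemma}\label{lem:gandy}
If $\HOLx$ derives the sentence $\psi$ from sentences $\theta_1,\dots,\theta_n$, then $\HOL$ derives $\psi^\circ$ from $\theta_1^\circ,\dots,\theta_n^\circ$.
\end{lemma}

To return from $\psi^\circ$ to $\psi$ we use the next notion. It is read either in $\HOLx$ or in the internal logic of a pair $(\mathcal E,N)$.

\begin{definition}\label{def:cover}
A \emph{cover} consists of a type $W_s$ for each sort $s$ of $\HOL$, a predicate $\op{tr}$ on $W_\St$, relations $\op{mem}$ on $W_s\times W_{s\pr\St}$, an element $w_\iota$ of $W_{\iota^\circ\pr\St}$, and an injection $m$ from individuals to subsets of $W_\St$. With $\op{ext}(w')\triangleq\{w\mid\op{mem}(w,w')\}$, we require:
\begin{enumerate}[leftmargin=*]
\item every truth value has the form $\op{tr}(w)$, and every subset of $W_s$ has the form $\op{ext}(w')$;
\item the image of $m$ is $\{\op{ext}(w)\mid\op{mem}(w,w_\iota)\}$.
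\end{enumerate}
An \emph{interpretation} $\den{-}$ over the cover sends $\HOL$ terms of sort $s$ to elements of $W_s$, and propositions to truth values, as functions of the free variables. Variables denote their values, $u_\iota$ denotes $w_\iota$, $\sqsupset$ is implication, $\forall_{u:s}$ ranges over $W_s$, and
\begin{align*}
\den{\overline t}&\leftrightarrow\op{tr}\den t, &
\den{t\in t'}&\leftrightarrow\op{mem}(\den t,\den{t'}),\\
\op{tr}\den{\{\psi\}}&\leftrightarrow\den\psi, &
\op{mem}(w,\den{\{u\mid\psi\}})&\leftrightarrow\den\psi_{u\mapsto w}.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:cover}
For every interpretation over a cover and every $\HOLx$ sentence $\psi$, we have $\den{\psi^\circ}\leftrightarrow\psi$.
\end{lemma}

Both lemmas are variants of Gandy's argument and are proved in Appx.~\ref{app:hol}.

\section{Effectful Higher-Order Logic}\label{sec:eff}

\subsection{The Language and Theory of $\Eff$}
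We recall the system of~\cite{CGKM25}. Its kinds are $\kappa_0=\star$ and $\kappa_{n+1}=\kappa_n\pr\star$. Its types, programs, indices, expressions and specifications are
\begin{align*}
\tau &::= X\mid\tau\,\tau\mid\bar\Lambda_{X:\kappa}.\tau\mid\tau\to\tau\mid\textstyle\prod_{X:\kappa}.\tau\mid M\tau\\
p &::= x\mid\lambda x{:}\tau.p\mid p\,p\mid\Lambda X{:}\kappa.p\mid p\,\tau\\
&\qquad\mid[p]\mid\letin{x}{p}{p}\\
\sigma &::= \op R_\tau\mid\op R_\tau(\sigma)\mid\textstyle\bigwedge_{X:\kappa}.\sigma\\
e &::= y\mid\{x{:}\tau\mid\varphi\}\mid\{x{:}\tau;y{:}\sigma\mid\varphi\}\mid\Lambda_{X:\kappa}.e\mid e\,\tau\\
\varphi &::= p\inplus e\mid p;e\inplus e\mid\varphi\supset\varphi\mid\after{x}{p}\varphi\\
&\qquad\mid\sqcap_{x:\tau}.\varphi\mid\cap_{X:\kappa}.\varphi\mid\forall_{y:\sigma}.\varphi
\end{align*}
Programs are typed as in $F_\omega$, with monadic return and bind. An expression of index $\op R_\tau$ is a predicate on programs of type $\tau$. One of index $\op R_\tau(\sigma)$ relates such programs to expressions of index $\sigma$. The symbols $\sqcap,\cap,\forall$ are universal quantifiers.

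The theory has the natural deduction rules for implication, the three quantifiers and comprehension. It is closed under conversion of types and expressions, and under anti-reduction of programs. The modality obeys three rules:
\begin{itemize}[leftmargin=*]
\item (\texttt{Mod-I}) $\varphi[x:=p]$ entails $\after{x}{[p]}\varphi$;
\item (\texttt{Mod-E}) $\after{x_1}{p_1}\after{x_2}{p_2}\varphi$ entails\\ $\after{x_2}{(\letin{x_1}{p_1}{p_2})}\varphi$, for $x_1$ not free in $\varphi$;
\item (\texttt{Mon}) if $\varphi_1$ entails $\varphi_2$ under assumptions in which $x$ is not free, then $\after xp\varphi_1$ entails $\after xp\varphi_2$.
\end{itemize}
The fragment $\Effm$ omits $M$, return, bind and the modality. A \emph{pure instance} defines these four constructs in $\Effm$, with a possibly extended reduction relation, so that their typing, reduction and inference rules hold. Derivations of $\Eff$ transfer to every pure instance~\cite{CGKM25}.

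\subsection{The Oracle Instance}
Let $\zero\triangleq\prod_{X:\star}.X$ and $\one\triangleq\zero\to\zero$. Queries have type $\one$ and answers have type $\zero$. The \emph{oracle} is an expression variable $y_\Or:\op R_\one(\op R_\zero)$, a parameter of the instance just as the pole is a parameter of Krivine realizability. We read $q;w\inplus y_\Or$ as a promise that the answer to the query $q$ satisfies $w$.

\begin{definition}\label{def:inst}
The instance $\Effo$ uses unrestricted $\beta$-reduction (any number of steps, in any context) and the following definitions, where $p_2:M\tau_2$:
\begin{align*}
\op{Op}(R)&\triangleq\one\to(\zero\to R)\to R\\
M\tau&\triangleq\textstyle\prod_{R:\star}.(\tau\to R)\to\op{Op}(R)\to R\\
[p]&\triangleq\Lambda R.\lambda k.\lambda o.\,k\,p\\
\op{call}_\tau&\triangleq\lambda q.\lambda h.\Lambda R.\lambda k.\lambda o.\,o\,q\,(\lambda b.\,h\,b\,R\,k\,o)
\end{align*}
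\[\letin{x}{p_1}{p_2}\triangleq p_1\,(M\tau_2)\,(\lambda x.p_2)\,\op{call}_{\tau_2}.\]
Here $\op{call}_\tau:\op{Op}(M\tau)$. For $o:\op{Op}(R)$ and $z:\op R_R$, put
\begin{multline*}
H(o,z)\triangleq\sqcap_{q}.\forall_{w}.\sqcap_h.\ (q;w\inplus y_\Or)\supset\\
(\sqcap_b.\,b\inplus w\supset h\,b\inplus z)\supset o\,q\,h\inplus z,
\end{multline*}
and define the modality by
\begin{multline*}
\after xp\varphi\triangleq\cap_R.\forall_z.\sqcap_k.\sqcap_o.\ (\sqcap_x.\,\varphi\supset k\,x\inplus z)\supset\\
H(o,z)\supset p\,R\,k\,o\inplus z.
\end{multline*}
\end{definition}

Thus $M$ is the Church encoding of the free monad on one operation, and the programs of $\Effo$ are ordinary $F_\omega$ terms. The following is proved in Appx.~\ref{app:inst}.

\begin{proposition}\label{prop:inst}
$\Effo$ is a pure instance of $\Eff$. It also derives $H(\op{call}_\tau,\{m\mid\after xm\varphi\})$ for every $\varphi$.
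\end{proposition}

\section{The Realizability Translation}\label{sec:trans}

The translation of~\cite{CGKM25} sends each sort to the kind of the same shape. It sends a variable $u:s$ to a type variable $X_u$ and an expression variable $y_u:\tra I{s}_{X_u}$, where
\[\tra I{\St}_\tau=\op R_\tau,\qquad\tra I{s\pr\St}_\tau=\textstyle\bigwedge_X.\op R_{\tau X}(\tra I{s}_X).\]
A proposition yields a type and a specification of its realizers:
\begin{align*}
\tra T{\psi_1\sqsupset\psi_2}&=\tra T{\psi_1}\to M\tra T{\psi_2}\\
\tra T{\forall_{u:s}.\psi}&=\textstyle\prod_{X_u}.M\tra T\psi\\
\tra T{t_1\in t_2}&=\tra t{t_2}\tra t{t_1}\qquad\tra T{\overline t}=\tra tt\\
\tra S{\psi_1\sqsupset\psi_2}_p&=\sqcap_{x}.\,\tra S{\psi_1}_{x}\supset\after{x'}{p\,x}\tra S{\psi_2}_{x'}\\
\tra S{\forall_{u:s}.\psi}_p&=\cap_{X_u}.\forall_{y_u}.\after{x}{p\,X_u}\tra S\psi_x\\
\tra S{t_1\in t_2}_p&=p;\tra e{t_1}\inplus\tra e{t_2}\tra t{t_1}\\
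\tra S{\overline t}_p&=p\inplus\tra et
\end{align*}
A term yields a type and an expression:
\begin{align*}
\tra tu&=X_u&\tra eu&=y_u\\
\tra t{\{\psi\}}&=\tra T\psi&\tra e{\{\psi\}}&=\{x\mid\tra S\psi_x\}
\end{align*}
\begin{align*}
\tra t{\{u\mid\psi\}}&=\bar\Lambda_{X_u}.\tra T\psi\\
\tra e{\{u\mid\psi\}}&=\Lambda_{X_u}.\{x;y_u\mid\tra S\psi_x\}
\end{align*}

\begin{theorem}[Soundness~\cite{CGKM25}]\label{thm:source}
If $\HOL$ derives $\psi$ from $\psi_1,\dots,\psi_n$, then there is a program $p:M\tra T\psi$, with variables $x_i:\tra T{\psi_i}$, such that $\Eff$ derives $\after xp\tra S\psi_x$ from the assumptions $\tra S{\psi_i}_{x_i}$.
\end{theorem}

We also use the forgetful translation $\lfloor-\rfloor$ from $\Eff$ to $\HOL$ given in~\cite{CGKM25}. It deletes programs, types, the binders for both, and the modality. It sends $\op R_\tau$ to $\St$, $\op R_\tau(\sigma)$ to $\lfloor\sigma\rfloor\pr\St$, $p\inplus e$ to $\overline{\lfloor e\rfloor}$, and $p;e\inplus e'$ to $\lfloor e\rfloor\in\lfloor e'\rfloor$. It preserves derivability, whatever the reduction relation on programs.

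Since $\lfloor\tra S\psi_p\rfloor=\psi$, generic $\Eff$ realizes only theorems of $\HOL$. Extensionality is not one of them: it fails when $\St$ is a set with one false and two true elements. We therefore translate a $\HOLx$ sentence $\psi$ through $\psi^\circ$. We substitute the closed operator $\bar\Lambda_X.\one$ for the type variable attached to $u_\iota$, and write $y_\iota$ for its expression variable. Then $\tau_\psi\triangleq\tra T{\psi^\circ}$ is a closed type. For $p:M\tau_\psi$ we put
\[p\Vdash\psi\ \triangleq\ \after xp\tra S{\psi^\circ}_x.\]
In $\Effo$, each $M\tau$ contains the program
\[\op{ask}_\tau\triangleq\op{call}_\tau\,(\lambda d{:}\zero.d)\,(\lambda d{:}\zero.\,d\,(M\tau)).\]
A theory $T$ thus gives a set of assumptions on the oracle, $\Phi_T\triangleq\{\op{ask}_{\tau_\theta}\Vdash\theta\mid\theta\in T\}$.

\begin{theorem}[Soundness and Completeness]\label{thm:complete}
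For every theory $T$ and sentence $\psi$, the following are equivalent.
\begin{enumerate}[leftmargin=*]
\item $T$ proves $\psi$ in $\HOLx$.
\item For some $\theta_1,\dots,\theta_n\in T$ and some program $p$ with variables $x_i:\tau_{\theta_i}$, $\Eff$ derives $p\Vdash\psi$ from the assumptions $\tra S{\theta_i^\circ}_{x_i}$.
\item For some closed program $p$, $\Effo$ derives $p\Vdash\psi$ from finitely many assumptions in $\Phi_T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) follows from Lemma~\ref{lem:gandy} and Theorem~\ref{thm:source}. For (2)$\Rightarrow$(3), transfer the derivation to $\Effo$. By \texttt{Mon} and \texttt{Mod-E}, replacing $p$ by $\letin{x_i}{\op{ask}_{\tau_{\theta_i}}}{p}$ trades the $i$-th assumption for a member of $\Phi_T$. Do this for each $i$.

For (3)$\Rightarrow$(1) we define a cover inside $\HOLx$. Take $W_\St=(\iota\pr\St)\pr\St$ and $W_{s\pr\St}=W_s\pr\St$. Let $\op{mem}$ be membership and let $\op{tr}(w)$ be $\emptyset\in w$. Put $m(i)=\{w\mid\{i\}\in w\}$ and $w_\iota=\{w\mid\exists_i.\,w=m(i)\}$. The map $m$ is injective, as one sees by testing with $\{v\mid i\in v\}$. Interpret $\{\chi\}$ by $\{v\mid\den\chi\}$, with $v$ fresh, and $\{u\mid\chi\}$ by $\{u\mid\den\chi\}$. This interpretation commutes with substitution and sends $\HOL$ derivations to $\HOLx$ derivations.

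Apply $\lfloor-\rfloor$ to the $\Effm$ derivation in (3). Each unfolded modality becomes the operator
\[J\chi=\forall_z.(\chi\sqsupset\overline z)\sqsupset(\forall_w.\,w\in u_\Or\sqsupset(\overline w\sqsupset\overline z)\sqsupset\overline z)\sqsupset\overline z,\]
where $u_\Or=\lfloor y_\Or\rfloor$. Hence $\lfloor p\Vdash\theta\rfloor$ is $\theta^\circ$ with some occurrences of $J$ inserted. Now apply $\den-$, sending $u_\Or$ to the empty predicate. Then $\den{J\chi}\leftrightarrow\den\chi$. By extensionality, deleting $J$ also leaves the interpretation of every comprehension term unchanged. So $\HOLx$ derives $\den{\psi^\circ}$ from finitely many $\den{\theta^\circ}$ with $\theta\in T$, and Lemma~\ref{lem:cover} gives (1).
\end{proof}

\section{From Syntax to Semantics: the Induced Tripos}\label{sec:models}

\subsection{Term Models}
Let $C$ be a set of \emph{atoms}, that is, constants with no reduction rules. Let $D$ be the set of closed untyped $\lambda$-terms over $C$, modulo $=_\beta$. We identify subsets of $D$ with sets of closed terms that are closed under $=_\beta$. We write $\cI,\cK,\cS$ for the usual combinators, and $fX$ for $\{f\,x\mid x\in X\}$. Indices are interpreted by full power sets:
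\[\den{\op R_\tau}=\Pow(D),\qquad\den{\op R_\tau(\sigma)}=\Pow(D\times\den\sigma),\]
and $\den{\bigwedge_X.\sigma}=\den\sigma^D$.

\begin{definition}
A \emph{term model} $\Mod$ consists of a set $C$ of atoms, a sequence $\gamma:\mathbb N\to C$, a value $\Or\subseteq D\times\Pow(D)$ for $y_\Or$ such that $(\cI,\{\cI\})\in\Or$, and a value $Y_\iota$ for $y_\iota$.
\end{definition}

Types and programs both denote $\lambda$-terms. Their variables become $\lambda$-variables, all three forms of abstraction become $\lambda$, and all three forms of application become application. The two remaining clauses are
\[\den{\tau\to\tau'}=\cI,\qquad\den{\textstyle\prod_{X:\kappa_n}.\tau}=\gamma_n.\]
Expressions and specifications have their set-theoretic meaning, and quantifiers over types and programs range over $D$. The interpretation commutes with substitution, and convertible types or programs have equal denotations. It therefore validates the rules of $\Effm$, and hence those of $\Effo$.

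\begin{definition}
$\mathrm{Th}(\Mod)$ is the set of $\HOLx$ sentences $\psi$ such that $p\Vdash\psi$ holds in $\Mod$ for some closed program $p:M\tau_\psi$.
\end{definition}

We unfold the modality in $\Mod$. Say that $o$ \emph{handles} $Z\subseteq D$ if $o\,q\,h\in Z$ whenever $(q,B)\in\Or$ and $hB\subseteq Z$. Then $\after xmx\inplus Y$ says that $m\in jY$, where
\begin{multline*}
jY\triangleq\{m\mid m\,R\,k\,o\in Z\text{ for all }R,k,o,Z\\
\text{such that }kY\subseteq Z\text{ and }o\text{ handles }Z\}.
\end{multline*}
Put $X\Rightarrow Y\triangleq\{f\mid fX\subseteq jY\}$. Let $\op{call}$ be the denotation of $\op{call}_\tau$, let $\op{ret}\triangleq\lambda xRko.\,k\,x$, and let $\op{bind}\triangleq\lambda mf.\,m\,\cI\,f\,\op{call}$. Then:
\begin{enumerate}[label=(J\arabic*),leftmargin=*]
\item $\op{ret}\in Y\Rightarrow Y$;
\item $\op{call}$ handles $jY$;
\item if $m\in jX$ and $f\in X\Rightarrow Y$, then $\op{bind}\,m\,f\in jY$.
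\end{enumerate}
Here (J1) is immediate and (J2) is Proposition~\ref{prop:inst}. For (J3), take $Z=jY$ in the definition of $jX$ and use (J2).

\subsection{The Tripos of a Term Model}
Let $\Gamma\subseteq C$ be a set of \emph{instructions} containing the range of $\gamma$. Let $E_\Gamma\subseteq D$ consist of the classes of terms all of whose atoms lie in $\Gamma$. For a set $L$, preorder $\tQ_\Gamma(L)\triangleq\Pow(D)^L$ by
\[X\vdash Y\quad\text{iff}\quad E_\Gamma\cap\textstyle\bigcap_{l\in L}(X_l\Rightarrow Y_l)\neq\emptyset.\]
When $\Gamma$ is the range of $\gamma$ we write $E_\Mod$ and $\tQ_\Mod$.

\begin{proposition}\label{prop:tripos}
$\tQ_\Gamma$ is a tripos. In it, $X\Rightarrow Y$ is the implication from $X$ to $Y$, and $\bigcap_l(X_l\Rightarrow Y_l)$ is its universal quantification over $l$. A closed predicate $Y$ is valid if and only if $E_\Gamma\cap jY\neq\emptyset$.
\end{proposition}

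\begin{proof}
Use Church pairs $(x,y)$ with projections $\pi_1,\pi_2$. Let $\top=\{\cI\}$, and let $X\wedge Y$ be the set of pairs from $X$ and $Y$. By (J1) and (J3), reflexivity, transitivity, truth and the projections are evidenced by $\op{ret}$, $\lambda x.\op{bind}\,(e\,x)\,e'$, $\lambda x.\op{ret}\,\cI$ and $\lambda w.\op{ret}\,(\pi_iw)$. Pairing is evidenced by
\[\lambda x.\op{bind}\,(e_1x)(\lambda x_1.\op{bind}\,(e_2x)(\lambda x_2.\op{ret}\,(x_1,x_2))).\]
Next let $Z$ be independent of $l$. We claim that
\[Z\vdash\textstyle\bigcap_l(X_l\Rightarrow Y_l)\quad\text{iff}\quad Z\wedge X_l\vdash Y_l\ \text{ uniformly in }l.\]
From left to right, send $e$ to $\lambda w.\op{bind}\,(e\,(\pi_1w))(\lambda f.f\,(\pi_2w))$. From right to left, send $e$ to $\lambda z.\op{ret}\,(\lambda x.e\,(z,x))$. Both constructions are uniform in any further parameters.

Thus $\Pow(D)$ and $E_\Gamma$ form an evidenced frame, whose uniform families are a tripos~\cite{CMT21}. The claim identifies implication and quantification by adjointness. Finally, $e\in\top\Rightarrow Y$ gives $e\,\cI\in jY$, and $t\in jY$ gives $\cK\,t\in\top\Rightarrow Y$.
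\end{proof}

The next lemma shows that, for $\tQ_\Mod$, nothing is lost by requiring evidence to be well typed.

\begin{lemma}\label{lem:typing}
Let $\tau$ be a closed type and $Y\subseteq D$. Then $Y$ is valid in $\tQ_\Mod$ if and only if $\den p\in jY$ for some closed program $p:M\tau$.
\end{lemma}

\begin{proof}
A closed program denotes an element of $E_\Mod$, which gives one direction. For the other, let $t\in E_\Mod\cap jY$. Take a variable $d:\zero$. The program $\op c_{\tau_1,\tau_2}\triangleq d\,(\tau_1\to\tau_2)$ has type $\tau_1\to\tau_2$, and it denotes $\cI$ when $d$ denotes $\cI$. With $\rho_n\triangleq\prod_{X:\kappa_n}.\zero$, translate untyped terms into programs of type $\zero$ by
\begin{align*}
x^\sharp&=x,&(t_1t_2)^\sharp&=\op c_{\zero,\one}\,t_1^\sharp\,t_2^\sharp,\\
\gamma_n^\sharp&=\op c_{\rho_n,\zero}\,(d\,\rho_n),&(\lambda x.t_1)^\sharp&=\op c_{\one,\zero}\,(\lambda x{:}\zero.t_1^\sharp).
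\end{align*}
By induction, $t^\sharp$ denotes $t$ when $d$ denotes $\cI$. Put
\[p\triangleq\op{call}_\tau\,(\lambda d{:}\zero.d)\,(\lambda d{:}\zero.\,\op c_{\zero,M\tau}\,t^\sharp).\]
Then $\den p=\op{call}\,\cI\,h$ with $h\,\cI=t$. Since $(\cI,\{\cI\})\in\Or$, (J2) gives $\den p\in jY$.
\end{proof}

The same proof works for $\tQ_\Gamma$ if programs may use a constant of type $\zero$ for each further instruction.

\subsection{Realizability Is Truth in the Topos}
We use the following standard facts about a tripos $\tQ$ whose generic predicate lives on $\Sigma$~\cite{HJP80,vanOosten08}. The constant-objects functor $\Delta:\Set\to\Set[\tQ]$ preserves finite limits. Subobjects of $\Delta L$ correspond to predicates in $\tQ(L)$, compatibly with first-order logic. Every object is a subquotient of some $\Delta L$. The map $\Delta(\Sigma^L)\to\Omega^{\Delta L}$ given by evaluation is an epimorphism.

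\begin{theorem}[Adequacy]\label{thm:adequacy}
For every term model $\Mod$ there is an object $N_\Mod$ such that
\[\mathrm{Th}(\Mod)=\mathrm{Th}(\Set[\tQ_\Mod],N_\Mod).\]
If $|L|\le|C|$, then every subquotient of $\Delta L$ is isomorphic to $N_\Mod$ for a suitable choice of $Y_\iota$.
\end{theorem}

\begin{proof}
We build a cover in $\Set[\tQ_\Mod]$. For a $\HOL$ sort $s$, let $V_s=\den{\tra Is_X}$, so that $V_\St=\Pow(D)$ and $V_{s\pr\St}=\Pow(D\times V_s)^D$. A valuation of $(X_u,y_u)$ is an element of $U_s=D\times V_s$. Let $W_s$ be the subobject of $\Delta U_s$ given by the predicate $(X,y)\mapsto\{X\}$. Define $\op{tr}(X,y)=y$ and
\[\op{mem}((X,y),(X',y'))=\{p\mid(p,y)\in y'(X)\}.\]

As $\{\cI\}$ is valid, $y\mapsto(\cI,y)$ induces a monomorphism $\Delta V_s\to W_s$. Its composite with $\op{tr}$ is the canonical epimorphism $\Delta\Pow(D)\to\Omega$. Similarly $V_{s\pr\St}\cong\Pow(D)^{U_s}$, and the composite of $\Delta V_{s\pr\St}\to W_{s\pr\St}$ with $\op{ext}$ is the canonical epimorphism onto $\Omega^{\Delta U_s}$ followed by restriction to $W_s$. Hence $\op{tr}$ and $\op{ext}$ are epimorphisms.

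The type operator chosen for $u_\iota$ denotes $\cK\,\cI$, so $w_\iota=(\cK\,\cI,Y_\iota)$ is a global element of $W_{\iota^\circ\pr\St}$. Let $m:N_\Mod\to\Omega^{W_\St}$ be the image under $\op{ext}$ of $\{w\mid\op{mem}(w,w_\iota)\}$. This completes the cover.

For a $\HOL$ proposition $\chi$, let $\|\chi\|$ be the set of $x\in D$ that satisfy $\tra S\chi_x$, as a function of the valuation. Unfolding the translation gives
\begin{align*}
\|\chi_1\sqsupset\chi_2\|&=\|\chi_1\|\Rightarrow\|\chi_2\|,\\
\|\forall_{u:s}.\chi\|&=\textstyle\bigcap_{(X,y)\in U_s}\big(\{X\}\Rightarrow\|\chi\|_{u\mapsto(X,y)}\big).
\end{align*}
By Proposition~\ref{prop:tripos}, these are implication and universal quantification over $W_s$.

For a term $t:s$, the pair $(\tra tt,\tra et)$ denotes a function from valuations to $U_s$. Its first component is a $\lambda$-term in the variables $X_u$, with atoms in the range of $\gamma$. Abstracting this term gives evidence that the function restricts to a morphism between the corresponding objects $W$. The four equivalences of Definition~\ref{def:cover} hold as equalities of predicates, by the definition of the translation. So we have an interpretation over the cover.

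By Lemma~\ref{lem:cover}, a sentence $\psi$ holds in $(\Set[\tQ_\Mod],N_\Mod)$ if and only if $\|\psi^\circ\|$ is valid. By Lemma~\ref{lem:typing}, this means that $\psi\in\mathrm{Th}(\Mod)$.

For the last statement, note that $\tQ_\Mod$ and the objects $W_s$ do not depend on $Y_\iota$. An injection $L\to\Pow(D)$ gives a monomorphism $\Delta L\to W_\St$. A subquotient $N$ of $\Delta L$ therefore embeds in $\Omega^{W_\St}$, by sending each element to its equivalence class. The inverse image of $N$ under $\op{ext}$ is a subobject of $\Delta U_{\iota^\circ}$, given by some predicate $\phi:U_{\iota^\circ}\to\Pow(D)$. Put $Y_\iota(X)=\{(p,y)\mid p\in\phi(X,y)\}$. Since $\op{ext}$ is an epimorphism, $N_\Mod\cong N$.
\end{proof}

\section{From Semantics to Syntax: Universality}\label{sec:univ}

\subsection{Implicative Algebras}
We recall the facts we need from Miquel~\cite{Miquel20a}. An \emph{implicative structure} is a complete lattice $A$ with an operation $\to$ that is antitone on the left and preserves all meets on the right. It has a monotone application, characterized by $a\cdot b\le c$ iff $a\le b\to c$. A closed $\lambda$-term with parameters in $A$ has a \emph{value}, given by
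\[|t\,u|=|t|\cdot|u|,\qquad|\lambda x.t|=\textstyle\bigwedge_{a}(a\to|t[x:=a]|).\]
If $t$ $\beta$-reduces to $t'$, then $|t|\le|t'|$.

A \emph{separator} $\Sep\subseteq A$ is an upward closed set that contains $|\cK|$ and $|\cS|$ and is closed under application. It contains the value of every closed term with parameters in $\Sep$. The separator \emph{generated} by a set $B$ is the upward closure of the set of applicative combinations of $B\cup\{|\cK|,|\cS|\}$. The \emph{implicative algebra} $(A,\Sep)$ presents a tripos, whose predicates on $L$ are the families in $A^L$, with
\[a\vdash b\quad\text{iff}\quad\textstyle\bigwedge_l(a_l\to b_l)\in\Sep.\]
Implication is $\to$, and universal quantification is given by meets. As usual, we compare triposes after identifying equivalent predicates.

\begin{theorem}[Miquel~\cite{Miquel20b}]\label{thm:miquel}
Every $\Set$-based tripos is isomorphic to the tripos of an implicative algebra.
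\end{theorem}

\subsection{Representing a Tripos by an Oracle}
Fix $(A,\Sep)$, its tripos $\tP$, and a generating set $B_0$ of $\Sep$ containing $|\cK|$ and $|\cS|$. Let $C$ be any set with a surjection onto $A$, which gives each atom a value. Choose an atom $\dot a$ of value $a$ for each $a\in A$, and let $\Gamma=\{\dot b\mid b\in B_0\}$. Let $\gamma:\mathbb N\to\Gamma$ be any map, chosen to be onto if $\Gamma$ is countable.

Write $\bx y\triangleq\lambda h.\,h\,y$. For $Y\subseteq D$ and $c\in A$, define
\begin{align*}
Y^c&\triangleq\textstyle\bigwedge_{y\in Y}(|y|\to c),\qquad G(Y)\triangleq\textstyle\bigwedge_{c}(Y^c\to c),\\
Z_c&\triangleq\{t\mid|t'|\le c\text{ for every closed }t'=_\beta t\}.
\end{align*}
In the first meet, $y$ ranges over all closed terms whose class is in $Y$. Thus $G(Y)$ is the impredicative existential quantification of the values of these terms. The oracle is
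\[\Or\triangleq\{(q,B)\mid q\,\bx\cI\in Z_{G(B)}\}.\]

\begin{lemma}\label{lem:G}
The following hold.
\begin{enumerate}[leftmargin=*]
\item Let $t$ be an applicative combination of atoms. If $u=_\beta t\,u_1\cdots u_n$, then $|u|\le|t|\cdot|u_1'|\cdots|u_n'|$ for some $u_i'=_\beta u_i$.
\item If $y\in Y$, then $\bx y\in Z_{G(Y)}$.
\item If $b\cdot|y|\le c$ for all $y\in Y$, then $G(Y)\cdot b\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The term $t$ is normal and has an atom at its head. So every reduct of $t\,u_1\cdots u_n$ has the form $t\,u_1'\cdots u_n'$ with $u_i'=_\beta u_i$. By the Church--Rosser theorem, $u$ reduces to such a term, and values do not decrease along reduction.

(2) In the same way, a term convertible to $\bx y$ reduces to $\bx{y'}$ with $y'\in Y$. For each $c$ we have
\[|\bx{y'}|\le Y^c\to(Y^c\cdot|y'|)\le Y^c\to c.\]

(3) The hypothesis says that $b\le Y^c$, and $G(Y)\le Y^c\to c$.
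\end{proof}

By item (2), $(\cI,\{\cI\})\in\Or$. So these data, with any $Y_\iota$, form a term model. The key step is that its computations can be run inside $A$ by one fixed term.

\begin{lemma}\label{lem:run}
There is a closed term $\op{run}$, whose atoms have values in $\Sep$, such that $|\op{run}\,m|\le G(Y)$ for every $Y\subseteq D$ and every term $m\in jY$.
\end{lemma}

\begin{proof}
Let $i$ be an atom of value $|\cI|$, and put
\[o\triangleq\lambda qh.\,i\,(q\,\bx\cI)\,h,\qquad\op{run}\triangleq\lambda mk.\,m\,\cI\,k\,o.\]
Fix $c\in A$. We first show that $o$ handles $Z_c$. Let $(q,B)\in\Or$ and $hB\subseteq Z_c$, and let $u=_\beta o\,q\,h$. By Lemma~\ref{lem:G}(1),
\[|u|\le|\cI|\cdot|u'|\cdot|h'|\le|u'|\cdot|h'|\]
for some $u'=_\beta q\,\bx\cI$ and $h'=_\beta h$. The definition of $\Or$ gives $|u'|\le G(B)$. For every $b\in B$ we have $h'b\in Z_c$, so $|h'|\cdot|b|\le c$. By Lemma~\ref{lem:G}(3), $|u|\le G(B)\cdot|h'|\le c$, as required.

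Now let $k$ be an atom of value $Y^c$. Lemma~\ref{lem:G}(1) gives $kY\subseteq Z_c$. If $m\in jY$, it follows that $\op{run}\,m\,k=_\beta m\,\cI\,k\,o\in Z_c$. Thus $|\op{run}\,m|\cdot Y^c\le c$. Since $c$ was arbitrary, $|\op{run}\,m|\le G(Y)$.
\end{proof}

\begin{theorem}[Representation]\label{thm:rep}
Composition with $G$ is an isomorphism of triposes $\tQ_\Gamma\cong\tP$.
\end{theorem}

\begin{proof}
Composition with $G$ commutes with reindexing. We show that it preserves and reflects entailment, and that it reaches every predicate up to equivalence. Let $X,Y\in\Pow(D)^L$, and put $\pi=\bigwedge_l(G(X_l)\to G(Y_l))$.

\emph{Preservation.} Let $e$ be a term with atoms in $\Gamma$ that belongs to every $X_l\Rightarrow Y_l$. Put $f=\lambda x.\op{run}\,(e\,x)$. For $x\in X_l$, Lemma~\ref{lem:run} gives $|f|\cdot|x|\le G(Y_l)$. By Lemma~\ref{lem:G}(3), $G(X_l)\cdot|f|\le G(Y_l)$. Hence $|\lambda z.z\,f|\le\pi$. All atoms of $f$ have values in $\Sep$, so $\pi\in\Sep$.

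\emph{Reflection.} Suppose $\pi\in\Sep$. As $B_0$ generates $\Sep$, there is an applicative combination $t$ of atoms in $\Gamma$ with $|t|\le\pi$. Put
\[e\triangleq\lambda x.\,\op{call}\,(\cK\,(t\,\bx x))\,\op{ret}\ \in E_\Gamma.\]
Let $x\in X_l$. By Lemma~\ref{lem:G}(1) and (2), every term convertible to $t\,\bx x$ has value at most $\pi\cdot G(X_l)\le G(Y_l)$. Therefore $(\cK\,(t\,\bx x),Y_l)\in\Or$. Now (J1) and (J2) give $e\,x\in jY_l$, so $X\vdash Y$.

\emph{Surjectivity.} Let $F(a)$ be the conversion class of $\dot a$. Lemma~\ref{lem:G}(2) gives $|\lambda x.\bx x|\le a\to G(F(a))$. Every $y\in F(a)$ has $|\cI|\cdot|y|\le a$, so Lemma~\ref{lem:G}(3) gives $|\lambda z.z\,\cI|\le G(F(a))\to a$. Thus $G(F(a))$ and $a$ are equivalent, uniformly in $a$.
\end{proof}

By (J1) and (J3), $j$ is a local operator on the relative realizability tripos of $(D,E_\Gamma)$, and $\tQ_\Gamma$ is the corresponding subtripos. Theorems~\ref{thm:miquel} and~\ref{thm:rep} therefore give the following.

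\begin{corollary}\label{cor:sub}
Every $\Set$-based tripos is a subtripos of a relative realizability tripos $(D,E_\Gamma)$, where both algebras consist of closed $\lambda$-terms over inert constants modulo $\beta$.
\end{corollary}

\subsection{The Number of Instructions}
Theorem~\ref{thm:rep} uses one instruction for each generator of the separator. Up to finitely many instructions, this is optimal.

\begin{theorem}\label{thm:count}
Let $\tP$ be the tripos of $(A,\Sep)$, and let $\mu$ be an infinite cardinal. Then $\tP\cong\tQ_\Gamma$ for some term model and some $\Gamma$ with $|\Gamma|<\mu$ if and only if $\Sep$ is generated by fewer than $\mu$ elements. In particular, $\tP$ is the tripos $\tQ_\Mod$ of the closed programs of some term model if and only if $\Sep$ is countably generated.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{thm:rep}. For necessity, take any isomorphism $\tQ_\Gamma\cong\tP$. Evaluating it and its inverse at the generic predicates gives maps $G:\Pow(D)\to A$ and $F:A\to\Pow(D)$ that induce them by composition.

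In $\tQ_\Gamma$, the entailment $\{t\}\wedge\{u\}\vdash\{t\,u\}$ holds uniformly in $t,u\in D$. The entailment $\{t\}\vdash Y$ holds uniformly in the pairs $(t,Y)$ with $t\in jY$, with evidence $\cI$. Also $G\circ F$ is equivalent to the identity predicate. So there are $r_1,r_2,r_3\in\Sep$ such that
\begin{align*}
r_1\cdot G\{t\}\cdot G\{u\}&\le G\{t\,u\}&&(t,u\in D),\\
r_2\cdot G\{t\}&\le G(Y)&&(t\in jY),\\
r_3\cdot G(F(a))&\le a&&(a\in A).
\end{align*}
Let $\Sep'$ be generated by $r_1,r_2,r_3$ and the elements $G\{c\}$ for $c\in\Gamma\cup\{\cK,\cS\}$. These predicates $\{c\}$ are valid, so $\Sep'\subseteq\Sep$. Every element of $E_\Gamma$ is an applicative combination of $\Gamma\cup\{\cK,\cS\}$~\cite{Barendregt84}. The first inequality therefore gives $G\{t\}\in\Sep'$ for all $t\in E_\Gamma$.

If $a\in\Sep$, then $F(a)$ is valid, so there is $t\in E_\Gamma\cap jF(a)$. Then $r_3\cdot(r_2\cdot G\{t\})\le a$, whence $a\in\Sep'$. Thus $\Sep=\Sep'$.
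\end{proof}

In a complete Boolean algebra, application is meet and separators are filters. For an infinite regular cardinal $\mu$, the filter of co-bounded sets in $\Pow(\mu)$ needs $\mu$ generators. Hence no fixed set of instructions represents all triposes. For $\mu=\aleph_0$ we obtain a tripos that closed programs represent only when $\gamma$ has infinite range, that is, only by making use of their kinds.

\subsection{The Main Theorem}
Closed programs thus miss some triposes. They do not miss any of their theories.

\begin{theorem}[Universality]\label{thm:main}
Let $\tP$ be a $\Set$-based tripos and $N$ an object of $\Set[\tP]$. There is a term model $\Mod$ of $\Effo$ such that, for every $\HOLx$ sentence $\psi$,
\[(\Set[\tP],N)\models\psi\quad\text{iff}\quad\Mod\models p\Vdash\psi\ \text{ for some closed }p.\]
Conversely, every $\mathrm{Th}(\Mod)$ has the form $\mathrm{Th}(\Set[\tP],N)$.
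\end{theorem}

\begin{proof}
The converse is Theorem~\ref{thm:adequacy}. For the first statement, present $\tP$ by $(A,\Sep)$ using Theorem~\ref{thm:miquel}. The object $N$ is a set $L$ with a predicate ${\sim}:L\times L\to A$. Its symmetry and transitivity are expressed by two elements $a_1,a_2\in\Sep$.

In the tripos-to-topos construction, $\Omega$, power objects, membership and the logical operations are all described by formulas of the tripos~\cite{HJP80,vanOosten08}. In an implicative tripos these formulas are computed from $\to$ and $\bigwedge$, with no reference to the separator. So each sentence $\psi$ has a value $a_\psi\in A$ with the following property. For every separator $\Sep'$ containing $a_1$ and $a_2$, the sentence $\psi$ holds for $(L,\sim)$ in the topos of $(A,\Sep')$ if and only if $a_\psi\in\Sep'$.

Let $\Sep_0$ be generated by $a_1$, $a_2$ and those $a_\psi$ that lie in $\Sep$. It is countably generated and contained in $\Sep$, and $a_\psi\in\Sep_0$ if and only if $a_\psi\in\Sep$. Writing $\tP_0$ for the tripos of $(A,\Sep_0)$, we get
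\[\mathrm{Th}(\Set[\tP_0],(L,\sim))=\mathrm{Th}(\Set[\tP],N).\]

Apply Theorem~\ref{thm:rep} to $(A,\Sep_0)$, with $B_0$ countable and $|C|\ge|L|$. This gives a term model with $\tQ_\Mod\cong\tP_0$. The induced equivalence of toposes commutes with $\Delta$, so it sends $(L,\sim)$ to a subquotient of $\Delta L$. By Theorem~\ref{thm:adequacy} we can choose $Y_\iota$ so that this object is $N_\Mod$. Then $\mathrm{Th}(\Mod)=\mathrm{Th}(\Set[\tP],N)$.
\end{proof}

\section{Illustrative Applications}\label{sec:app}

\subsection{Kleene and Krivine Realizability}
Obtaining Kleene realizability from an instance of $\Eff$ is listed as future work in~\cite{CGKM25}. The next corollary obtains it from $\Effo$, together with every other tripos that has countably many realizers.

\begin{corollary}\label{cor:countable}
The tripos of any evidenced frame with countably many evidences is isomorphic to some $\tQ_\Mod$.
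\end{corollary}

\begin{proof}
Present the tripos by $(A,\Sep)$, and obtain $G$, $F$ and $r_3$ as in the proof of Theorem~\ref{thm:count}. For each evidence $e$, the element $s_e=\bigwedge\{G(\phi)\to G(\phi')\mid\phi\xrightarrow{e}\phi'\}$ lies in $\Sep$. If $a\in\Sep$, then $\top\xrightarrow{e}F(a)$ for some $e$, so $r_3\cdot(s_e\cdot G(\top))\le a$. Hence $\Sep$ is countably generated, and Theorem~\ref{thm:count} applies.
\end{proof}

This covers the effective tripos~\cite{Hyland82}, and Krivine realizability with countably many proof-like terms. In particular, there is a term model in which the sentences with closed $F_\omega$ realizers are exactly those true of the natural numbers object of the effective topos.

\subsection{Forcing}
A complete Heyting algebra is an implicative algebra with separator $\{\top\}$. So the tripos of every Heyting-valued or Boolean-valued model is isomorphic to some $\tQ_\Mod$. For example, in the term model obtained from Cohen forcing, excluded middle and the negation of the continuum hypothesis both have closed realizers.

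\begin{remark}\label{rem:two}
The evidenced frames of~\cite{CGKM25} do not reach these examples. There a proposition is a set of values and every term is evidence. An empty proposition entails all others, and a proposition containing a value $V$ follows from all others by $\lambda x.[V]$. So there are at most two closed truth values. Our models avoid this because most atoms are data that closed programs cannot name.
\end{remark}

\section{Related Work}\label{sec:related}

\paragraph*{Effectful Realizability}
The logic $\Eff$, its translation, its soundness theorem and the forgetful translation are due to Cohen, Grunfeld, Kirst and Miquey~\cite{CGKM25}. The same authors developed an untyped counterpart, monadic combinatory algebras~\cite{MCA25}. Castro, Cohen, Grunfeld and Miquey~\cite{CCGM26} study simulations between such models and the nuclei they induce, and Yamada~\cite{Yamada26} studies Lawvere--Tierney topologies on the resulting toposes. Our question is the range of a single effect with typed realizers.

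\paragraph*{Representation of Triposes}
The closest results are the completeness theorems for implicative algebras~\cite{Miquel20b}, which we use, and for evidenced frames~\cite{CMT21}. Building on Hofstra~\cite{Hofstra06}, van Oosten and Zou~\cite{vOZ16} show that a tripos given by a basic combinatorial object is a subtripos of the realizability tripos of a filtered \emph{ordered} partial combinatory algebra. Our map $G$ is a version of the impredicative join used in their work. In these results the application, and the order where there is one, come from the tripos. In Corollary~\ref{cor:sub} the algebra is unordered and free, and in Theorem~\ref{thm:main} even the set of realizing programs is fixed.

\paragraph*{Oracles}
The reading of local operators as oracles was developed for the effective topos by Lee and van Oosten~\cite{LvO13} and Kihara~\cite{Kihara23}. Ahman and Bauer~\cite{AB26} show that every Lawvere--Tierney topology is an oracle modality. The modality of Definition~\ref{def:inst} is an impredicative rendering of that idea, over a B\"ohm--Berarducci encoding~\cite{BB85}. Those works describe the subtoposes of a given topos, whereas we show that the subtoposes of term models exhaust the toposes of $\Set$-based triposes.

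\paragraph*{Types and Extensionality}
Relativization to extensional predicates goes back to Gandy~\cite{Gandy56}; see Castro~\cite{Castro23} for a recent treatment in arithmetic. Theorem~\ref{thm:complete} combines it with the translations of~\cite{CGKM25}. Lietz and Streicher~\cite{LS02} showed that typed realizability yields a topos only in the presence of a universal type. Our models agree with this, since $\zero$ serves as such a type. Passing types at run time is familiar from intensional polymorphism~\cite{HM95}.

\section{Conclusion and Future Work}\label{sec:conc}

We have strengthened the soundness of effectful realizability to an equivalence for extensional higher-order logic. One pure instance captures provability in every theory, and its term models capture exactly the theories of toposes built from $\Set$-based triposes. Closed programs recover the tripos itself precisely when it is countably generated.

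The construction has three limitations. The oracle is a parameter and is in general not computable, so universality gives no algorithm for the principles it validates. We have not classified the theories of the pure instances that have no parameters. Finally, our proof of Theorem~\ref{thm:main} needs types to be passed as data. Theorem~\ref{thm:count} shows that finitely many instructions do not suffice to represent all triposes, but we do not know whether they suffice to represent all of their theories.

\appendices

\section{Extensional Higher-Order Logic}\label{app:hol}

\subsection{Proof of Lemma~\ref{lem:gandy}}
We reason in $\HOL$. By induction on $s$, the relation $\approx_s$ is symmetric and transitive. Let $\vec u$ list the free variables of a term $t$ or a proposition $\psi$, and let $\vec v$ be fresh. Under the assumptions $\vec u\approx\vec v$, we claim that
\begin{equation}\label{eq:fund}
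t^\circ\approx t^\circ[\vec u:=\vec v],\qquad\psi^\circ\leftrightarrow\psi^\circ[\vec u:=\vec v].
\end{equation}
The proof is by simultaneous induction. Variables and implications are immediate. The cases $\overline t$ and $\{\psi\}$ use the definition of $\approx_\St$, and membership uses that of $\approx_{s\pr\St}$. For $\{u\mid\psi\}$, apply the induction hypothesis with one more pair $w\approx w'$. For a quantifier, apply it with the pair $w\approx w$ supplied by the guard.

We now translate a derivation rule by rule, adding the assumption $u\approx u$ for each variable in the context. Relativization commutes with substitution, so the rules for implication and membership are preserved. Universal introduction discharges the added assumption. Universal elimination at $t$ needs $t^\circ\approx t^\circ$, which is an instance of~\eqref{eq:fund}.

It remains to derive the extensionality axioms. Assume $u\approx u$, $v\approx v$ and $(u\doteq v)^\circ$. We show $u\approx v$. This is clear at sort $\St$. At sort $s\pr\St$, let $w\approx_sw'$, so that also $w'\approx_sw'$. Then $w\in u\leftrightarrow w'\in u$ because $u\approx u$, and $w'\in u\leftrightarrow w'\in v$ by the last assumption. Thus $u\approx v$. Every $P$ with $P\approx P$ therefore satisfies $u\in P\leftrightarrow v\in P$, which gives $(u=v)^\circ$.\qed

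\subsection{Proof of Lemma~\ref{lem:cover}}
Since $\op{tr}$ reaches every truth value, the impredicatively defined connectives are interpreted by the actual ones. For each $\HOLx$ sort $s$, define a relation $w\rhd a$ between $W_{s^\circ}$ and $s$. At sort $\St$ it says that $\op{tr}(w)$ is the truth value $a$. At sort $\iota$ it says that $\op{ext}(w)=m(a)$. At sort $s\pr\St$ it says that
\[\forall w',a'.\ w'\rhd a'\ \Longrightarrow\ (\op{mem}(w',w)\leftrightarrow a'\in a).\]
We prove by induction on the sort that:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item for every $a$ there is $w$ with $w\rhd a$;
\item $w\rhd a$ and $w\rhd b$ imply $a=b$;
\item $\den{w\approx v}$ holds iff $w\rhd a$ and $v\rhd a$ for some $a$.
\end{enumerate}
At $\St$ and $\iota$ these follow directly from Definition~\ref{def:cover} and extensionality.

Consider $s\pr\St$. For (a), choose $w$ with $\op{ext}(w)=\{w'\mid\exists a'\in a.\ w'\rhd a'\}$. Then $w\rhd a$ by (b) at $s$. Item (b) follows from (a) at $s$ and extensionality. The right-to-left half of (c) follows from (c) at $s$. For the other half, assume $\den{w\approx v}$ and put
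\[a=\{a'\mid\exists w'.\ w'\rhd a'\wedge\op{mem}(w',w)\}.\]
If $w'\rhd a'$ and $w''\rhd a'$, then (c) at $s$ shows that $\op{mem}(w',w)$, $\op{mem}(w',v)$ and $\op{mem}(w'',w)$ are equivalent. Hence $w\rhd a$ and $v\rhd a$.

Finally, suppose that the values of the free variables are related by $\rhd$. We show $\den{t^\circ}\rhd t$ and $\den{\psi^\circ}\leftrightarrow\psi$ by simultaneous induction. The cases of atomic propositions and comprehension terms are the definition of $\rhd$, combined with the four equivalences of Definition~\ref{def:cover}. Implication is immediate. For a quantifier, (c) shows that the guard selects the $w$ related to some $a$, and (a) shows that every $a$ occurs.\qed

\section{The Oracle Instance}\label{app:inst}

We prove Proposition~\ref{prop:inst}. The typing rules for return and bind are immediate from Definition~\ref{def:inst}. The reduction rule holds because $[p_1]\,(M\tau_2)\,(\lambda x.p_2)\,\op{call}_{\tau_2}$ $\beta$-reduces to $p_2[x:=p_1]$.

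For \texttt{Mod-I}, assume $\varphi[x:=p]$, and take $R,z,k,o$ satisfying the two premises of the modality. The first premise gives $k\,p\inplus z$, and $[p]\,R\,k\,o$ reduces to $k\,p$. For \texttt{Mon}, note that if $\varphi_1$ entails $\varphi_2$, then the first premise for $\varphi_2$ entails the first premise for $\varphi_1$.

Next let $z_\varphi=\{m:M\tau\mid\after xm\varphi\}$. To prove $H(\op{call}_\tau,z_\varphi)$, assume that $q;w\inplus y_\Or$ and that $h\,b\inplus z_\varphi$ for all $b\inplus w$. Take $R,z,k,o$ satisfying the two premises of the modality for $\varphi$. Then $h\,b\,R\,k\,o\inplus z$ for all $b\inplus w$. By anti-reduction and $H(o,z)$,
\[o\,q\,(\lambda b.\,h\,b\,R\,k\,o)\inplus z.\]
The program $\op{call}_\tau\,q\,h\,R\,k\,o$ reduces to this one, so $\op{call}_\tau\,q\,h\inplus z_\varphi$.

For \texttt{Mod-E}, assume $\after{x_1}{p_1}\after{x_2}{p_2}\varphi$. Instantiate the outer modality with $R=M\tau_2$, $z=z_\varphi$, $k=\lambda x_1.p_2$ and $o=\op{call}_{\tau_2}$. Its first premise holds by anti-reduction, and its second has just been proved. The conclusion is $(\letin{x_1}{p_1}{p_2})\inplus z_\varphi$, as required.\qed

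\end{document}
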